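\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\iso}{\xrightarrow{\sim}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{qn}{Question}

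\begin{document}
\title{On the reduction of the Tate conjecture to the prime field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in each codimension $i$, the Tate conjecture over a finitely generated field is equivalent to the Tate conjecture over its prime subfield. No semisimplicity hypothesis is needed. More precisely, for $d\ge 2i$, the conjecture in dimension $d$ over a field of transcendence degree $r$ is equivalent to the conjecture in dimension $d+r$ over the prime field. For divisors, it is enough to treat simply connected surfaces with $H^1(S,\sO_S)=0$ over the prime field. This strengthens results of Ambrosi, Kahn and Yuan.
\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a finitely generated field, $k_0$ its prime subfield and $l$ a prime invertible in $K$. For a smooth projective $K$-variety $X$, Tate \cite{tate0,tate} conjectured the surjectivity of
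\[
\cl^i_X:CH^i(X)\otimes \Q_l\to H^{2i}(X_{K_s},\Q_l(i))^{Gal(K_s/K)}.
\]
Write $T^i(K,d)$ for this conjecture for all $X$ of dimension $d$, and $T^i(K)$ for all dimensions together. This note studies how these statements depend on $K$ and $d$.

For divisors, Kahn \cite[Th.~2]{kahn} proved that $T^1(k_0,2)$ implies $T^1(K)$. In positive characteristic this was also known from the work of de Jong--Morrow \cite[Th.~4.3]{morrow} and Ambrosi \cite{ambrosi}. In higher codimension, the known reductions to $k_0$ go through semisimplicity. Ambrosi \cite{ambrosi} deduces $T^i(K)$ from $T^i(\F_p)$ under the additional hypothesis that, over finite fields, the Galois invariants of $H^{2i}(X_{k_s},\Q_l(i))$ always form a direct summand. For $i\ge 2$ this hypothesis is not known to follow from the Tate conjecture, even assumed in all codimensions. In characteristic $0$, the argument of Andr\'e \cite[\S 5.1]{andre} and the theorem of Moonen \cite{moonen} that the Tate conjecture implies semisimplicity yield the reduction to $\Q$ when all codimensions are assumed at once.

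We remove these additional assumptions: for every $i$ and in every characteristic,
\[
T^i(K)\iff T^i(k_0).
\]
We also determine the exact effect on the dimension. If $K$ has transcendence degree $r$ over $k_0$, then (Theorem \ref{t2})
\[
T^i(K,d)\iff
\begin{cases}
T^i(k_0,\,d+r)&\text{if } d\ge 2i,\\
T^{d-i}(k_0,\,2(d-i)+r)&\text{if } i\le d\le 2i.
\end{cases}
\]
For example, the conjecture in codimension $2$ for fourfolds over any one global field of characteristic $p$ is equivalent to the same conjecture for fivefolds over $\F_p$. It follows that the whole Tate conjecture in a given characteristic reduces to the middle cohomology of rational varieties over the prime field (Corollary \ref{c2}).

The difficulty is to lift a Galois invariant class from a generic fibre to a Galois invariant class on a \emph{projective} total space. Kahn lifts it to an open variety by splitting the Leray filtration, and then deals with the boundary by an argument special to divisors. We split the perverse filtration on the projective variety itself, using the decomposition theorem \cite{bbd} and a lemma of Deligne \cite{deligne2} (Proposition \ref{p1}). This allows non-smooth generic fibres, so that alterations suffice (Theorem \ref{t1}). The converse implication uses a pencil, in the manner of the classical reduction of the Hodge conjecture to the middle degree (see \cite{thomas}).

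For divisors, Yuan \cite[Th.~1.6]{yuan} showed that over a finite field one may restrict to surfaces with $H^1(S,\sO_S)=0$. Building on this, we show in all characteristics that $T^1(K)$ follows from the case of geometrically connected $k_0$-surfaces which satisfy $H^1(S,\sO_S)=0$, have ample canonical bundle and are \emph{simply connected} (Theorem \ref{t3}).

The best possible analogue of Kahn's theorem would be that $T^i(k_0,2i)$ alone implies $T^i(K)$. We do not prove this for $i\ge 2$: we can reduce to the prime field, or to dimension $2i$, but not to both at once. Corollary \ref{c1} shows that what is missing is exactly a case of Grothendieck's standard conjecture $A$.

\section{Notation}

Let $k$ be a field, $k_s$ a separable closure, $G_k=Gal(k_s/k)$, and fix a prime $l\ne\car k$. A $k$-variety is a reduced separated $k$-scheme of finite type and pure dimension; it need not be geometrically connected. We put $\bar X=X_{k_s}$ and $H^j(X,i)=H^j(\bar X,\Q_l(i))$. For $X$ smooth, $A^i(X)\subset H^{2i}(X,i)$ is the image of $CH^i(X)\otimes\Q_l$, and its elements are called \emph{algebraic}. For $k$ finitely generated, we consider the following statements.
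\begin{description}
\item[$T^i(X)$] $A^i(X)=H^{2i}(X,i)^{G_k}$.
\item[$T^i(k,d)$] $T^i(X)$ for all smooth projective $k$-varieties $X$ of dimension $d$.
\item[$T^i(k)$] $T^i(k,d)$ for all $d$.
\end{description}
The statement $T^0(X)$ is always true. The letter $k_0$ always denotes a prime field. We use freely the weak Lefschetz theorem and the hard Lefschetz theorem \cite[Th.~4.1.1]{weilII}. The following facts are standard.

\begin{lemma}\label{l1}
Let $X$ be smooth and projective over a finitely generated field $k$, and let $k'/k$ be finite separable.

a) A $G_k$-invariant class lying in $A^i(\bar X)$ lies in $A^i(X)$. Moreover $T^i(X_{k'})\Rightarrow T^i(X)$, and $T^i(k,d)\iff T^i(k',d)$.

b) $T^i(X\times\P^1)$ implies $T^i(X)$ and $T^{i-1}(X)$.

c) If $X'\to X$ is surjective and generically finite, with $X'$ smooth projective, then $T^i(X')\Rightarrow T^i(X)$.
\end{lemma}

\begin{proof}
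For a), average a cycle over its Galois conjugates. This proves everything except $T^i(k,d)\Rightarrow T^i(k',d)$. For that, view a $k'$-variety as a $k$-variety: its Chow groups do not change, and its cohomology is replaced by the induced module, which has the same invariants. Part b) follows from the projective bundle formula, and c) from the projection formula.
\end{proof}

\section{A splitting}

The next lemma is a form of Deligne's canonical decomposition \cite{deligne2}. We include the proof in order to check equivariance.

\begin{lemma}\label{l2}
Let $H$ be a finite-dimensional vector space with a finite increasing filtration $(P_a)_{a\in\Z}$, and put $\Gr_a=P_a/P_{a-1}$. Let $\eta$ be an endomorphism of $H$ such that $\eta P_a\subset P_{a+2}$ for all $a$, and $\eta^a:\Gr_{-a}\to\Gr_a$ is bijective for all $a\ge 0$. Let a group $G$ act linearly on $H$, preserving the filtration, in such a way that $g\eta g^{-1}$ is a nonzero scalar multiple of $\eta$ for each $g\in G$. Then every projection $P_a\to \Gr_a$ has a $G$-equivariant section.
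\end{lemma}

\begin{proof}
For $a\ge 0$, let $Q_a=\Ker(\eta^{a+1}:\Gr_{-a}\to\Gr_{a+2})$, a $G$-stable subspace. We claim that each $x\in Q_a$ has a unique lift $\tilde x\in P_{-a}$ such that
\begin{equation}\label{eq1}
\eta^b\tilde x\in P_{b-1}\quad\text{for all } b>a.
\end{equation}

Start with any lift, let $b>a$, and suppose \eqref{eq1} holds for all exponents $b'$ with $a<b'<b$. Then $\eta^b\tilde x\in P_b$: for $b=a+1$ this is because $x\in Q_a$, and for $b>a+1$ because $\eta^{b-1}\tilde x\in P_{b-2}$. Choose $y\in P_{-b}$ with $\eta^by\equiv\eta^b\tilde x \pmod{P_{b-1}}$, and replace $\tilde x$ by $\tilde x-y$. Now \eqref{eq1} holds for $b$. It still holds for $a<b'<b$, since $\eta^{b'}y\in P_{2b'-b}\subset P_{b'-1}$. The condition is empty for large $b$, so existence follows.

Let $y\in P_{-a-1}$ be the difference of two such lifts. If $y\in P_{-b}$ with $b>a$, then $\eta^by\in P_{b-1}$ forces $y\in P_{-b-1}$. Hence $y=0$, proving the claim.

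By uniqueness, $x\mapsto\tilde x$ is linear and $G$-equivariant. We have the Lefschetz decomposition
\[
\bigoplus_{a\in\Z}\Gr_a=\bigoplus_{a\ge 0}\ \bigoplus_{0\le c\le a}\eta^cQ_a,
\]
where $\eta^c$ is injective on $Q_a$. The rule $\eta^cx\mapsto\eta^c\tilde x$ therefore defines sections of the projections. They are equivariant, because moving $g$ past $\eta^c$ produces the same scalar on both sides.
\end{proof}

\begin{prop}\label{p1}
Let $f:\sX\to S$ be a surjective morphism of integral projective $k_0$-varieties, with $\sX$ smooth. Let $U\subset S$ be a smooth dense open subset on which all the sheaves $R^jf_*\Q_l$ are lisse. Then, for all $i$ and $j$, the edge homomorphism of the Leray spectral sequence induces a surjection
\[
H^j(\sX,i)^{G_{k_0}}\to H^0(\bar U,R^jf_*\Q_l(i))^{G_{k_0}}=H^0(U,R^jf_*\Q_l(i)).
\]
\end{prop}

Note that the generic fibre of $f$ is not assumed to be smooth.

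\begin{proof}
We may extend the coefficients to $\bar\Q_l$. Put $n=\dim\sX$, $r=\dim S$, $M=R\bar f_*\bar\Q_l[n]$, and let $M_a={}^p\sH^a(M)$ be the perverse cohomology sheaves of $M$ on $\bar S$. Choose an ample line bundle on $\sX$ and a basis of $\Q_l(1)$. The first Chern class then defines a morphism $\eta:M\to M[2]$. The decomposition theorem and the relative hard Lefschetz theorem state that
\begin{enumerate}
\item[(i)] $M\simeq\bigoplus_a M_a[-a]$;
\item[(ii)] each $M_a$ is a semisimple perverse sheaf on $\bar S$;
\item[(iii)] $\eta^a:M_{-a}\to M_a$ is an isomorphism for $a\ge 0$.
\end{enumerate}
See \cite[5.4.5, 5.3.8, 5.4.10]{bbd} for $k_0=\F_p$, and \cite[6.2.5, 6.2.10]{bbd} together with the comparison theorems for $k_0=\Q$. We use these statements only over the algebraic closure of $k_0$.

Let $H^j=H^j(\bar\sX,\bar\Q_l)=H^{j-n}(\bar S,M)$ and $H=\bigoplus_jH^j$. Let $P_a\subset H$ be the image of the cohomology of ${}^p\tau_{\le a}M$; it is a graded subspace. By (i),
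\[
\Gr_aH^j=H^{j-n-a}(\bar S,M_a).
\]
The group $G_{k_0}$ acts on $H$ by transport of structure. It preserves each $P_a$, since perverse truncation is canonical, and it rescales $\eta$ by a power of the cyclotomic character. We have $\eta P_a\subset P_{a+2}$, and by (iii) Lemma \ref{l2} applies. Composing its sections with the projections $H\to H^j$, we get equivariant sections of all the maps $P_aH^j\to\Gr_aH^j$.

Now fix $j$ and take $a=j-n+r$. A perverse sheaf whose support has dimension $\le s$ has no cohomology sheaves in degrees $<-s$. Hence $\Gr_{a'}H^j=0$ for $a'>a$, so that
\[
P_aH^j=H^j,\qquad \Gr_aH^j=H^{-r}(\bar S,M_a)=H^0(\bar S,\sH^{-r}(M_a)).
\]
On $\bar U$ the cohomology sheaves of $M$ are lisse, so ${}^p\tau_{\le a}M=\tau_{\le a-r}M$ there. Thus $M_a|_{\bar U}=\sL[r]$ with $\sL=R^j\bar f_*\bar\Q_l|_{\bar U}$, and the edge homomorphism is the composition
\begin{equation}\label{eq2}
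H^j\to \Gr_aH^j=H^0(\bar S,\sH^{-r}(M_a))\to H^0(\bar U,\sL).
\end{equation}
Let $u:\bar U\to\bar S$ be the inclusion. By (ii), $M_a$ is the direct sum of $u_{!*}(\sL[r])$ and of a perverse sheaf supported on $\bar S-\bar U$, which has dimension $<r$. Therefore
\[
\sH^{-r}(M_a)=\sH^{-r}(u_{!*}(\sL[r]))=u_*\sL,
\]
and the last arrow of \eqref{eq2} is bijective. So the edge homomorphism, which is $G_{k_0}$-equivariant, has an equivariant section. It remains to twist by $i$ and take invariants.
\end{proof}

\begin{rk}
Over a finite field, closely related splittings which do not assume the semisimplicity of Frobenius are obtained by de Cataldo, Haines and Li \cite{chl}. For the related problem of deforming motivated cycles in positive characteristic, see Andr\'e \cite{andre2}.
\end{rk}

\section{Passage to a projective model}

\begin{thm}\label{t1}
Let $K$ be finitely generated of transcendence degree $r$ over $k_0$, and let $X$ be a smooth projective $K$-variety of dimension $d$. There exist a smooth projective $k_0$-variety $\sX$ of dimension $d+r$ and, for every $i$, a surjection
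\[
\rho:H^{2i}(\sX,i)^{G_{k_0}}\to H^{2i}(X,i)^{G_K}
\]
which sends $A^i(\sX)$ into $A^i(X)$. In particular, $T^i(\sX)\Rightarrow T^i(X)$.
\end{thm}

\begin{proof}
We may assume $X$ connected. Choose an integral projective $k_0$-variety $S$ with function field $K$ and an embedding $X\subset\P^N_K$. Let $\sY$ be the closure of $X$ in $\P^N\times S$, with projection $g:\sY\to S$. By \cite[Th.~4.1]{dJ} there is a surjective generically finite morphism $\pi:\sX\to\sY$, of degree $\delta$ say, with $\sX$ integral, projective and regular. As $k_0$ is perfect, $\sX$ is smooth over $k_0$. Put $f=g\circ\pi$. Choose a smooth dense open $U\subset S$ over which $g$ is smooth and all the $R^jf_*\Q_l$ are lisse. Since $U$ is normal and connected, $G_K\to\pi_1(U)$ is onto, and so
\[
H^0(U,R^{2i}g_*\Q_l(i))=H^{2i}(X,i)^{G_K}.
\]

The morphism $\pi:\sX_U\to\sY_U$ is a proper morphism between smooth $k_0$-varieties of the same dimension. Hence $\pi^!\Q_l=\Q_l$, and adjunction gives a trace morphism $R\pi_*\Q_l\to\Q_l$ on $\sY_U$. In cohomology it induces the Gysin map $\pi_*$, which is compatible with the push-forward of cycles. Its composition with $\Q_l\to R\pi_*\Q_l$ is an endomorphism of a constant sheaf on a connected scheme, hence a scalar. This scalar is $\delta$, as one sees over an open set where $\pi$ is finite and flat.

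Applying $R^{2i}g_*$ to the trace, we obtain a split surjection of sheaves $t:R^{2i}f_*\Q_l(i)\to R^{2i}g_*\Q_l(i)$ on $U$. By naturality of the edge homomorphisms, the following diagram commutes:
\[
\begin{CD}
H^{2i}(\sX_U,i)^{G_{k_0}}@>\pi_*>> H^{2i}(\sY_U,i)^{G_{k_0}}\\
@VVV @VVV\\
H^0(U,R^{2i}f_*\Q_l(i))@>t>> H^{2i}(X,i)^{G_K}.
\end{CD}
\]
Define $\rho$ as restriction to $\sX_U$ followed by the diagonal of this square. The path through the lower left corner shows that $\rho$ is onto, by Proposition \ref{p1}. The path through the upper right corner shows that $\rho$ preserves algebraic classes, since the right vertical map is restriction to the generic fibre.
\end{proof}

\section{Change of base field and of dimension}

In the next two propositions, $k$ is any finitely generated field.

\begin{prop}\label{p2}
If $d\ge 2i$, then $T^i(k(t),d)\Rightarrow T^i(k,d+1)$.
\end{prop}

\begin{proof}
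We use induction on $i$, the case $i=0$ being trivial. Let $i\ge 1$ and assume $T^i(k(t),d)$. By Lemma \ref{l1} b) we have $T^{i-1}(k(t),d-1)$, hence $T^{i-1}(k,d)$ by induction. By Lemma \ref{l1} a), we may replace $k$ by a finite separable extension in the hypotheses and in the conclusion.

Let $X\subset\P^N$ be smooth projective of dimension $d+1$, with hyperplane class $h$. By Bertini's theorem we may assume that there is a pencil of hyperplane sections having a smooth $k$-rational member $Y_0$ and a smooth base locus $B$ of dimension $d-1$. Let $\tilde X\to\P^1$ be the blow-up of $X$ along $B$. Its generic fibre $Y$ is a smooth hyperplane section of $X_{k(t)}$, and $\iota:B_{k(t)}\to Y$ is a hyperplane section of $Y$.

Let $\alpha\in H^{2i}(X,i)^{G_k}$. By assumption $\alpha|_Y$ is algebraic. The map $CH^i(\tilde X)\to CH^i(Y)$ is onto, and
\[
CH^i(\tilde X)=CH^i(X)\oplus CH^{i-1}(B),
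\]
where a cycle $z$ on $B$ is sent to $z\times\P^1$ on the exceptional divisor $B\times \P^1$ \cite[\S 6.7]{fulton}. Therefore
\[
\alpha|_Y=a|_Y+\iota_*b\quad\text{with } a\in A^i(X),\ b\in A^{i-1}(B).
\]
Since $2i-2<d-1=\dim B$, weak Lefschetz gives an isomorphism $H^{2i-2}(X,i-1)\iso H^{2i-2}(B,i-1)$. So $b=\beta|_B$ for a $G_k$-invariant class $\beta$ on $X$, and $\iota_*b=(h\beta)|_Y$. Since $2i\le d$, weak Lefschetz also shows that $H^{2i}(X,i)\to H^{2i}(Y,i)$ is injective. Hence
\[
\alpha=a+h\beta.
\]
Finally, $h\beta$ is the push-forward of $\beta|_{Y_0}$, which is algebraic by $T^{i-1}(k,d)$.
\end{proof}

The complementary range is handled by a well-known argument.

\begin{prop}\label{p3}
If $i\le d\le 2i$ and $m=d-i$, then $T^i(k,d)\iff T^m(k,2m)$.
\end{prop}

\begin{proof}
For $\Rightarrow$, apply Lemma \ref{l1} b) $i-m$ times. Conversely, let $X\subset \P^N$ be smooth projective of dimension $d$ and let $\alpha\in H^{2i}(X,i)^{G_k}$. By hard Lefschetz, $\alpha=h^{d-2m}\beta$ with $\beta\in H^{2m}(X,m)^{G_k}$. After a finite separable extension of $k$, there is a smooth linear section $Y\subset X$ of dimension $2m$. Then $\alpha$ is the push-forward of the algebraic class $\beta|_Y$.
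\end{proof}

\begin{thm}\label{t2}
Let $K$ be finitely generated of transcendence degree $r$ over $k_0$, and let $i\ge 0$.

a) If $d\ge 2i$, then $T^i(K,d)\iff T^i(k_0,d+r)$.

b) If $i\le d\le 2i$, then $T^i(K,d)\iff T^{d-i}(k_0,2(d-i)+r)$.

c) $T^i(K)\iff T^i(k_0)$.
\end{thm}

\begin{proof}
In a) and c), the implication $\Leftarrow$ is Theorem \ref{t1}. As $k_0$ is perfect, $K$ is a finite separable extension of a field $k_0(t_1,\dots,t_r)$. So $T^i(K,d)$ implies $T^i(k_0(t_1,\dots,t_r),d)$ by Lemma \ref{l1} a). If $d\ge 2i$, applying Proposition \ref{p2} $r$ times gives $T^i(k_0,d+r)$. This proves a), and b) follows from a) and Proposition \ref{p3}. Lastly, $T^i(K)$ implies $T^i(k_0,n)$ for $n\ge 2i+r$ by a), hence for all $n$ by Lemma \ref{l1} b).
\end{proof}

\begin{cor}\label{c1}
For given $i$ and $k_0$, the following are equivalent.
\begin{enumerate}
\item $T^i(K)$ holds for every finitely generated extension $K$ of $k_0$.
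\item $T^i(k_0)$ holds.
\item $T^i(k_0(t_1,\dots,t_r),2i)$ holds for every $r$.
\item $T^i(k_0,2i)$ holds, and every smooth projective $k_0$-variety $X$ of dimension $n\ge 2i$, with hyperplane class $h$, satisfies the standard conjecture $h^{n-2i}A^i(X)=A^{n-i}(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
The first three are equivalent by Theorem \ref{t2} and Lemma \ref{l1} b). For $n\ge 2i$, hard Lefschetz gives an isomorphism
\[
h^{n-2i}:H^{2i}(X,i)^{G_{k_0}}\iso H^{2n-2i}(X,n-i)^{G_{k_0}}.
\]
So (2) implies (4). Conversely, assume (4). The right-hand side is $A^{n-i}(X)$ by Proposition \ref{p3}, hence the left-hand side is $A^i(X)$. Smaller dimensions follow from Lemma \ref{l1} b).
\end{proof}

\begin{cor}\label{c2}
Suppose that, for infinitely many $m$, $T^m(Z)$ holds for all smooth projective $k_0$-varieties $Z$ birational to $\P^{2m}_{k_0}$. Then the Tate conjecture holds in all codimensions over all finitely generated extensions of $k_0$.
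\end{cor}

\begin{proof}
By Theorem \ref{t2}, it suffices to prove $T^i(X)$ for $X$ smooth projective over $k_0$, of dimension $n$ say. Choose $m$ as in the statement, so large that $X$ embeds in $\P^{2m}$ and $1\le m-i\le 2m-n-1$. Let $Z$ be the blow-up of $\P^{2m}$ along $X$. The blow-up formula makes $H^{2i}(X,i)$ a direct summand of $H^{2m}(Z,m)$ by means of algebraic correspondences. Thus $T^m(Z)\Rightarrow T^i(X)$.
\end{proof}

\section{The case of divisors}

Let $V$ be a connected smooth projective variety of dimension $n\ge 2$ over an algebraically closed field. Consider the condition
\begin{description}
\item[$L(V)$] $\dim A^1(V)=\dim A^{n-1}(V)$.
\end{description}
By hard Lefschetz, it means that $h^{n-2}A^1(V)=A^{n-1}(V)$ for one, or for every, ample class $h$. The intersection pairing $A^1(V)\times A^{n-1}(V)\to\Q_l$ has trivial left kernel by \cite{matsusaka}, so $L(V)$ also means that it has trivial right kernel.

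\begin{lemma}\label{l3}
a) $L(V)$ holds for every $V$ over $\bar\Q$.

b) In any characteristic, $L(V)$ holds if there is a finite surjective morphism $\phi:V'\to V$, where $V'$ is obtained from a product of connected smooth projective surfaces by successive blow-ups with smooth centres.

c) Let $k/k_0$ be finite, and let $X\subset\P^N_k$ be smooth, projective and geometrically connected, with $L(\bar X)$ true. Let $\Sigma\subset X$ be a smooth surface which is a complete intersection of hypersurface sections. Then $T^1(\Sigma)\Rightarrow T^1(X)$.
\end{lemma}

\begin{proof}
Parts a) and c) are the argument used over $\Q$ in \cite[proof of Th.~2]{kahn}.

a) Over $\C$, the class of a curve is $h^{n-2}\beta$ for a rational class $\beta$ of type $(1,1)$, and $\beta$ is algebraic by the Lefschetz $(1,1)$ theorem. Conclude by the comparison theorems.

b) The Lefschetz standard conjecture holds for surfaces and is stable under products \cite[2A10, 2.5]{kleiman}, so $L$ holds for products of surfaces. Blowing up a smooth connected centre of codimension $\ge 2$ increases both dimensions by $1$. Hence $L(V')$ holds. If $\gamma\in A^{n-1}(V)$ is orthogonal to $A^1(V)$, then $\phi^*\gamma$ is orthogonal to $A^1(V')$ by the projection formula. So $\phi^*\gamma=0$, and $\gamma=0$.

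c) Let $n=\dim X$ and $\alpha\in H^2(X,1)^{G_k}$. The push-forward of $\alpha|_\Sigma$ is algebraic, and is a nonzero multiple of $h^{n-2}\alpha$. By $L(\bar X)$ and hard Lefschetz, $\alpha\in A^1(\bar X)$. Apply Lemma \ref{l1} a).
\end{proof}

\begin{lemma}\label{l4}
Suppose that $T^1(S)$ holds for all smooth projective surfaces $S$ with $H^1(S,\sO_S)=0$ over finite extensions of $k_0$. Then $T^1(k_0,2)$ holds.
\end{lemma}

\begin{proof}
For $k_0=\F_p$, this is Yuan's theorem \cite[Th.~1.6]{yuan}. (Over a finite field, $T^1(S)$ is independent of $l$ \cite[\S 4]{tate}.)

For $k_0=\Q$ we also pass to a family of abelian varieties, as Yuan does. We shall use the following facts on smooth varieties over a finitely generated field \cite[Prop.~2, Lemme~3]{kahn}. If $V'\subset V$ is a dense open subset, then $T^1(V')\Rightarrow T^1(V)$, and the converse holds when $V$ is projective. If $V'\to V$ is finite, flat and surjective, then $T^1(V')\Rightarrow T^1(V)$.

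Let $S$ be a smooth projective surface over a number field $k$. By Lemma \ref{l1} we may enlarge $k$ and blow up $S$. So assume that there is a morphism $f:S\to\P^1$ with a section, whose generic fibre is a smooth geometrically connected curve. Let $J$ be the Jacobian of this curve. Enlarging $k$ again, we may assume that $J$ is isogenous to $A\times B_{k(t)}$, where $B$ is an abelian variety over $k$ and $A$ has trivial $\bar\Q(t)/\bar\Q$-trace. Over a suitable dense affine open $U\subset\P^1$, the morphism $f$ is smooth and we have an isogeny of abelian schemes $\sA\times_k B\to\sJ$. Let $X$ be a smooth projective compactification of $\sA$.

A morphism from $\bar X$ to an abelian variety $D$ over $\bar\Q$ induces a morphism $A_{\bar\Q(t)}\to D_{\bar\Q(t)}$. The latter is the sum of a homomorphism, which is zero, and of a point of $D(\bar\Q(t))=D(\bar\Q)$. So the Albanese variety of $\bar X$ is trivial, and $H^1(X,\sO_X)=0$. If $\dim X\ge 2$, a smooth linear section of dimension $2$ has the same property, and $T^1(X)$ follows from the hypothesis and Lemma \ref{l3} a), c). If $\dim X=1$, then $T^1(X)$ is trivial.

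Now $T^1(B)$ holds by Faltings \cite{faltings}, and $H^2(X\times B,1)=H^2(X,1)\oplus H^2(B,1)$. We obtain successively $T^1(X\times B)$, $T^1(\sA\times B)$ and $T^1(\sJ)$.

Let $\alpha\in H^2(S_U,1)^{G_k}$. After subtracting a multiple of the class of the section, we may assume that $\alpha$ vanishes on the geometric fibres. Since $\bar U$ is an affine curve, the Leray spectral sequences of $S_U$ and $\sJ$ over $\bar U$ have only two columns. Thus $\alpha$ lies in the submodule $H^1(\bar U,R^1f_*\Q_l(1))$ of $H^2(S_U,1)$. The Abel--Jacobi map $S_U\to\sJ$ induces an isomorphism on the sheaves $R^1$, so it identifies this submodule with a submodule of $H^2(\sJ,1)$. Hence $\alpha$ is the pull-back of an invariant class on $\sJ$, and is algebraic. This proves $T^1(S_U)$, and therefore $T^1(S)$.
\end{proof}

To remove the fundamental group we use the Hilbert scheme of two points. Over $\C$, the fact that its fundamental group is abelian is classical; see \cite[\S 6]{beauville}. The proof below works in every characteristic, including $2$.

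\begin{prop}\label{p4}
Let $S$ be a geometrically connected smooth projective surface over a finite extension $k$ of $k_0$, with $H^1(S,\sO_S)=0$. After any sufficiently large finite extension of $k$, there is a geometrically connected smooth projective fourfold $W$ over $k$ such that
\begin{enumerate}
\item $\pi_1(\bar W)=1$ and $H^1(W,\sO_W)=0$;
\item there is a finite surjective morphism onto $\bar W$ from the blow-up of a product of two connected smooth projective surfaces along a smooth centre;
\item $T^1(W)\Rightarrow T^1(S)$.
\end{enumerate}
\end{prop}

\begin{proof}
In the first three steps we work over $k_s$ and omit the bars.

1) \emph{The quotient.} Let $Z$ be the blow-up of $S\times S$ along the diagonal, $E$ its exceptional divisor, and $\sigma$ the involution exchanging the factors. Let $q:Z\to W_0=Z/\sigma$ be the quotient map. The action is free outside $E$. At a closed point of $E$, suitable local parameters $x,y$ on $S$ give formal coordinates
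\[
x_1,\quad x_2,\quad m=\frac{y_1-y_2}{x_1-x_2},\quad c=y_1-mx_1
\]
on $Z$, and $\sigma$ exchanges $x_1,x_2$ and fixes $m,c$. The ring of invariants is the power series ring in $x_1+x_2$, $x_1x_2$, $m$, $c$. Hence $W_0$ is smooth and projective, $q$ is finite flat of degree $2$, and the fixed scheme of $\sigma$ is $E$. Let $N$ be the line bundle $q_*\sO_Z/\sO_{W_0}$. The map $a\mapsto a-\sigma(a)$ defines a surjection, hence an isomorphism,
\begin{equation}\label{eq3}
q^*N\iso\sO_Z(-E).
\end{equation}

2) \emph{Its fundamental group.} Take a base point $z\in E$ and put $\Pi=\pi_1(S)$, so that $\pi_1(Z)=\Pi\times\Pi$. The map $q_*:\Pi\times\Pi\to\Gamma:=\pi_1(W_0)$ is onto. Indeed, let $W'\to W_0$ be a connected finite \'etale cover. Every connected component of $Z\times_{W_0}W'$ maps onto $W'$, while a point of $W'$ above $q(z)$ has a single preimage. So $Z\times_{W_0}W'$ is connected.

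Since $q\sigma=q$ and $\sigma(z)=z$, we have $q_*(g,1)=q_*(1,g)$ for $g\in\Pi$. The two factors of $\Pi\times\Pi$ commute, so $\Gamma$ is a quotient of $\Pi^{ab}$, and $q_*(g,g')$ is the image of $gg'$.

The group $\Pi^{ab}$ is finite, of order invertible in $k$. Indeed, $H^1(S,\sO_S)=0$ implies that $\Pic(S)$ is finitely generated, so the part of $\Pi^{ab}$ prime to the characteristic is finite by Kummer theory. In characteristic $p$, it also implies $H^1(S,\Z/p)=0$ by Artin--Schreier theory.

Let $W\to W_0$ be the universal cover; it is finite, and $\pi_1(W)=1$. Let $\tilde S\to S$ be the cover with group $\Pi^{ab}$. The variety $Z\times_{S\times S}(\tilde S\times\tilde S)$ is a blow-up of $\tilde S\times\tilde S$ along a smooth centre. Its fundamental group maps trivially to $\Gamma$, so its finite morphism onto $W_0$ lifts to $W$. This proves (2).

3) \emph{Vanishing of $H^1(W,\sO_W)$.} Let $Z'=Z\times_{W_0}W$. A character $\chi$ of $\Gamma$ defines a torsion line bundle $M_\chi$ on $S$, which is trivial only for $\chi=1$. By the description of $q_*$, the direct image of $\sO_{Z'}$ on $Z$ is the pull-back of $\bigoplus_\chi M_\chi\boxtimes M_\chi$. Therefore
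\[
H^1(Z',\sO_{Z'})=\bigoplus_\chi H^1(S\times S,M_\chi\boxtimes M_\chi).
\]
This is zero by the K\"unneth formula, because $H^0(S,M_\chi)=0$ for $\chi\ne 1$ and $H^1(S,M_\chi)=0$ for $\chi=1$. Let $q':Z'\to W$ be the projection and $N'$ the pull-back of $N$ to $W$. We have an exact sequence
\[
0\to\sO_W\to q'_*\sO_{Z'}\to N'\to 0.
\]
By \eqref{eq3}, $q'^*N'$ is the ideal sheaf of a nonzero effective divisor on the connected projective variety $Z'$. So $H^0(W,N')=0$, and $H^1(W,\sO_W)$ injects into $H^1(Z',\sO_{Z'})=0$. This proves (1).

4) \emph{Divisor classes.} Enlarge $k$ so that $W\to W_0$ is defined over $k$ and $S$ has a rational point $s$. Assume $T^1(W)$. Then $T^1(W_0)$ holds by Lemma \ref{l1} c). Let $\alpha\in H^2(S,1)^{G_k}$. The pull-back of $p_1^*\alpha+p_2^*\alpha$ to $Z$ is invariant under $\sigma$ and $G_k$. As $H^2(W_0,1)=H^2(Z,1)^\sigma$, it is algebraic. Pushing it forward to $S\times S$ and restricting to $S\times\{s\}$, we find that $\alpha$ is algebraic.
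\end{proof}

\begin{thm}\label{t3}
Suppose that $T^1(\Sigma)$ holds for every geometrically connected smooth projective $k_0$-surface $\Sigma$ with ample canonical bundle such that
\[
\pi_1(\bar\Sigma)=1\quad\text{and}\quad H^1(\Sigma,\sO_\Sigma)=0.
\]
Then $T^1(K)$ holds for every finitely generated extension $K$ of $k_0$.
\end{thm}

\begin{proof}
By \cite[Th.~2]{kahn}, it is enough to prove $T^1(k_0,2)$. By Lemmas \ref{l4} and \ref{l1} a), it is then enough to prove $T^1(S)$ for $S/k$ as in Proposition \ref{p4}, and we may enlarge $k$. Let $W$ be given by that proposition.

Let $R$ be the Weil restriction of $W$ from $k$ to $k_0$. It is smooth and projective, and $\bar R$ is the product of the conjugates of $\bar W$. Hence $\bar R$ is connected and simply connected, $H^1(R,\sO_R)=0$, and $L(\bar R)$ holds by Lemma \ref{l3} b).

Embed $R$ in a projective space over $k_0$, and cut it successively by hypersurfaces defined over $k_0$, with smooth intersections, until a surface $\Sigma$ is reached. Such hypersurfaces exist in every sufficiently large degree, by Bertini's theorem over $\Q$ and by \cite[Th.~1.1]{poonen} over $\F_p$. Consider one step $V'\subset V$, of degree $e$, with $\dim V\ge 3$. Then $\bar V'$ is connected and $\pi_1(\bar V')\iso\pi_1(\bar V)$ \cite[XII, Cor.~3.5]{SGA2}. For $e$ large, $H^2(V,\sO_V(-e))=0$ by Serre duality and Serre vanishing, so $H^1(V,\sO_V)=0$ implies $H^1(V',\sO_{V'})=0$. For $e$ large, the canonical bundle of $V'$ is also ample, by adjunction.

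So we can choose $\Sigma$ as in the statement, and $T^1(\Sigma)$ holds. Lemma \ref{l3} c) gives $T^1(R)$. Since $H^1(W,0)=0$, the $G_{k_0}$-module $H^2(R,1)$ is induced from the $G_k$-module $H^2(W,1)$. Every class in $H^2(W,1)^{G_k}$ is therefore the restriction of a class in $H^2(R,1)^{G_{k_0}}$ to a slice $\bar W\subset\bar R$. By Lemma \ref{l1} a), $T^1(W)$ holds, and hence so does $T^1(S)$.
\end{proof}

We end with the two questions left open by Theorems \ref{t2} and \ref{t3}.

\begin{qn}
For $i\ge 2$, does $T^i(k_0,2i)$ imply $T^i(k_0)$?
\end{qn}

By Corollary \ref{c1}, this amounts to deducing the standard conjecture in condition (4) from $T^i(k_0,2i)$. For $i=1$, that step is supplied by the Lefschetz $(1,1)$ theorem over $\Q$ and by the theorem of de Jong--Morrow over $\F_p$.

\begin{qn}
Smooth surfaces of degree $\ge 5$ in $\P^3$ have all the properties required of $\Sigma$ in Theorem \ref{t3}. Is it enough to consider these?
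\end{qn}

\end{document}
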